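\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\operatorname{Cen}}
\newcommand{\I}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }

\begin{document}
\title{\bf A monomial group which is not\\ generalized strongly monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized strongly monomial groups were introduced by Bakshi and Kaur in order to describe rational group algebras through subgroups. They showed that this class contains many well studied families of monomial groups, as well as the counterexamples of Dade and Fukushima. It is proved here that it does not contain all monomial groups. We construct a monomial group, of even order, with a rational valued irreducible character that arises from no generalized strong Shoda pair. We also attach to an arbitrary Shoda pair a crossed product, with an explicit factor set, which determines the corresponding simple component. The Wedderburn decomposition of the rational group algebra is thereby obtained for every monomial group.
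\end{abstract}

\section{Introduction}
Groups in this paper are finite and characters are complex. An irreducible character is \textit{monomial} if some linear character of a subgroup induces it, and a \textit{monomial group} is one having only monomial irreducible characters. Dornhoff \cite{Dornhoff} asked whether monomiality passes to normal subgroups and to Hall subgroups. Negative answers were found by Dade \cite{Dade} and van der Waall \cite{vdW} for normal subgroups, and by Fukushima \cite{Fukushima} for Hall subgroups. For groups of odd order the question on normal subgroups is still open. It has a positive answer for groups of order $p^aq^b$ (Loukaki \cite{ML}) and for groups of Fitting height at most $3$ (Huang and Hua \cite{HH}).

Monomial groups also matter in the theory of group rings, where one wants to read the simple components of $\Q G$ from the subgroups of $G$. Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS} achieved this for strongly monomial groups, and Bakshi and Kaur \cite{BK2} for the larger class of generalized strongly monomial groups. Later work on crossed product presentations \cite{BG}, central units \cite{BK3} and primitive idempotents \cite{BGO} is carried out in this larger class. One therefore wants to know whether it exhausts the monomial groups.

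How close the two classes are is the subject of \cite{BK}. Bakshi and Kaur prove there that each solvable group embeds in a generalized strongly monomial group. They also prove that the class contains the supermonomial groups, the monomial groups with a Sylow tower, the monomial groups of odd order $p^aq^b$, and even the examples of Dade and Fukushima. To our knowledge, no monomial group outside the class has been found. Our main result, Theorem \ref{t1}, provides one:
\begin{quote}\it There is a monomial group which is not generalized strongly monomial.\end{quote}

The obstruction is arithmetic. Suppose that a non-real linear character induces a real irreducible character. Along a strong inductive chain, complex conjugation must then be realized by an element normalizing a term of the chain (Lemma \ref{l1}). Shoda pairs for which this fails are not hard to find. The difficulty is to exclude every other Shoda pair affording the same character while keeping all the characters of the group monomial. For this we use a symplectic module over $\F_2$ to select the subgroups from which a character can be induced. The idea of letting a dihedral group act on an extraspecial $2$-group, and of restoring monomiality by an amalgamation of central involutions, comes from the example of Dade and van der Waall.

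The group is constructed in section 3. Its monomiality is proved in section 4, and the exceptional character is studied in section 5. In section 6 we show that the structure of $\Q G$ can be recovered without strong inductive chains (Theorem \ref{t2}):
\begin{quote}\it The simple component of $\Q G$ realized by any Shoda pair $(H,K)$ is Brauer equivalent to a crossed product whose Galois group and factor set are given explicitly by double cosets of $H$.\end{quote}
Our example has even order. It does not settle Dornhoff's question for odd order groups, nor Question 3 of \cite{BK}, which asks whether the two classes agree in odd order. We return to this in section 7.

\section{Background on Shoda pairs and strong inductive chains}
For $\chi\in\I(G)$, let $e(\chi)$ and $e_\Q(\chi)$ be the associated primitive central idempotents of $\mathbb{C}G$ and $\Q G$. Thus $e_\Q(\chi)$ is the sum of the $e(\chi')$ over the distinct Galois conjugates $\chi'$ of $\chi$. We freely use the Clifford correspondence and Gallagher's theorem (\cite{IM}, Theorem 6.11 and Corollary 6.17), and the fact that abelian-by-supersolvable groups are monomial.

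\begin{defi}{\rm Shoda pair (\cite{OdRS}).} A pair $(H,K)$ of subgroups of $G$ is a Shoda pair if $K$ is the kernel of a linear character $\lambda$ of $H$ with $\lambda^G$ irreducible.
\end{defi}

\begin{defi}{\rm Generalized strong Shoda pair (\cite{BK2}).} With $H,K,\lambda$ as above, a chain $H=H_0\le H_1\le\cdots\le H_\ell=G$ is a strong inductive chain if, for $0\le i<\ell$, the idempotent $e_i=e_\Q(\lambda^{H_i})$ satisfies
\begin{description}
\item[(i)] $H_i\unlhd \C_{H_{i+1}}(e_i)$;
\item[(ii)] any two distinct $H_{i+1}$-conjugates of $e_i$ are orthogonal.
\end{description}
When such a chain exists, $(H,K)$ is a generalized strong Shoda pair and $\lambda^G$ is a generalized strongly monomial character. A group is generalized strongly monomial if all its irreducible characters are.
\end{defi}

\noindent The following is the only property of these chains that we need.

\begin{lemma}\label{l1}
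Let $H_0\le\cdots\le H_\ell$ be a strong inductive chain for $\lambda$, and put $\psi=\lambda^{H_i}$ for some $i<\ell$. If $\lambda^{H_{i+1}}$ is real valued, then some $g\in H_{i+1}$ normalizes $H_i$ and satisfies $\psi^g=\overline{\psi}$.
\end{lemma}
\noindent{\bf Proof.} The characters $\psi$ and $\overline\psi$ induce the same irreducible character of $H_{i+1}$. Hence $e(\psi)$ and $e(\overline\psi)$ have nonzero projections to the same simple component of $\mathbb{C}H_{i+1}$, and so $e(\psi)\,g\,e(\overline\psi)\ne0$ for some $g\in H_{i+1}$. Both idempotents are summands of $e_i$, so $e_i^g\,e_i\neq0$. By (ii), $g$ centralizes $e_i$, and by (i) it normalizes $H_i$. Now $e(\psi)^g$ and $e(\overline\psi)$ are primitive central idempotents of $\mathbb{C}H_i$ with nonzero product. They are therefore equal.\qed

\medskip
A subspace $L$ of a nondegenerate symplectic space $V$ is \textit{Lagrangian} if $L=L^\perp$. If a group $S$ acts on $V$ by isometries and fixes some Lagrangian subspace, we say that $V$ is \textit{$S$-hyperbolic}.

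\section{Construction of the group}
\begin{theorem}\label{t1}
There is a monomial group $G$ of order $2^{69989}\cdot3^7\cdot7$ with a rational valued irreducible character which is not generalized strongly monomial.
\end{theorem}
\noindent The theorem follows from Propositions \ref{p1} and \ref{p2} below. The notation of this section is kept until the end of section 5. All actions are on the left.

\step{The group $X$} Let $\Sigma\cong S_4$ be the group of signed permutation matrices of determinant $1$ acting on $\F_3^3$. Define $u,t,k\in\Sigma$ by
\begin{align*}
u(a_0,a_1,a_2)&=(a_1,a_2,a_0),\\
t(a_0,a_1,a_2)&=(-a_0,-a_2,-a_1),\\
k(a_0,a_1,a_2)&=(a_0,-a_1,-a_2).
\end{align*}
Viewed in $S_4$, the element $t$ is a transposition and $k$ is a double transposition commuting with $t$. The subgroup $\langle u,t\rangle\cong S_3$ is maximal in $\Sigma$.

Let $\Sigma$ act diagonally on $A=\F_3^3\oplus\F_3^3$, let $x$ interchange the two summands, and put $Y=\Sigma\times\langle x\rangle$. An element of $Y$ is called \textit{even} or \textit{odd} according to the parity of its component in $\Sigma\cong S_4$. Note that
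$$C_Y(t)=\langle t,k,x\rangle,\qquad N_Y(\langle u\rangle)=\langle u,t\rangle\times\langle x\rangle .$$
The group $Y$ preserves the dot product on $A$. Hence $\vv\mapsto\theta_\vv$, where $\theta_\vv(\vv')=\exp(2\pi i\,\vv\cdot\vv'/3)$, is a $Y$-equivariant bijection from $A$ to $\I(A)$. We single out the vectors
\begin{align*}
\vw&=(0,1,-1;\,0,0,0), & \vn&=(1,1,1;\,0,0,0),\\
\va&=(1,0,0;\,0,1,1), & \vd&=(1,0,0;\,0,-1,-1).
\end{align*}
The element $t$ sends each of $\vn,\va,\vd$ to its negative, and
\begin{equation}\label{e1}
t\vw=\vw,\qquad k\vw=-\vw,\qquad u\vw=\vw+\vn,\qquad u\vn=\vn .
\end{equation}
The fixed space of $t$ on $A$ is spanned by $\vw$ and $x\vw$. The $\Sigma$-orbit of $(0,1,-1)$ consists of the $12$ vectors with exactly one zero entry, so the stabilizer of $\vw$ in $Y$ is $\langle t\rangle$. We also record the following values in $\F_3$:
\begin{equation}\label{e2}
\begin{array}{c|c|r|r}
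y& y\va&\vn\cdot y\va&\vd\cdot y\va\\\hline
1&(1,0,0;\,0,1,1)&1&-1\\
k&(1,0,0;\,0,-1,-1)&1&0\\
x&(0,1,1;\,1,0,0)&-1&0\\
kx&(0,-1,-1;\,1,0,0)&1&0
\end{array}
\end{equation}
Let $B=\langle b\rangle$ have order $7$. Let the even elements of $Y$ centralize $B$ and the odd ones invert it. Set
$$N=B\times A,\quad X=N\rtimes Y,\quad T=N\langle t\rangle,\quad C=B\times\langle\va\rangle,\quad D=C\langle t\rangle .$$
Then $C$ is cyclic of order $21$, $D$ is dihedral of order $42$, $[X:T]=24$ and $[X:D]=5832$.

\step{The module $V$} Let $\Tr:\F_{64}\to\F_2$ be the trace, and fix an embedding $\gamma:C\to\F_{64}^\times$. Give $V_0=\F_{64}\oplus\F_{64}$ the symplectic $\F_2$-form $\langle(v,f),(v',f')\rangle=\Tr(vf'+v'f)$. The group $D$ acts by isometries through
$$c(v,f)=(\gamma(c)v,\gamma(c)^{-1}f)\quad(c\in C),\qquad t(v,f)=(f,v).$$
Let $V$ be the induced $\F_2X$-module, regarded as the orthogonal sum of the spaces $gV_0$ for $gD\in X/D$. Since $B\unlhd X$ and $C_{V_0}(B)=0$, we have $C_V(B)=0$.

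\begin{lemma}\label{l2}
{\rm(i)} If $B\le S\le X$ and $S$ contains no conjugate of $D$, then $V$ is $S$-hyperbolic.\\
{\rm(ii)} $V$ is not $T$-hyperbolic.
\end{lemma}
\noindent{\bf Proof.} (i) The subspace $\F_{64}\oplus0$ of $V_0$ is Lagrangian and $C$-invariant. Since $\Tr$ vanishes on $\F_8$ and $\gamma(B)=\F_8^\times$, the subspace $\F_8\oplus\F_8$ is Lagrangian and $B\langle t\rangle$-invariant. A proper subgroup of $D$ containing $B$ lies in $C$ or is conjugate to $B\langle t\rangle$, so it fixes a Lagrangian subspace of $V_0$.

Choose one summand $gV_0$ from each $S$-orbit of summands. Its stabilizer $S\cap gDg^{-1}$ contains $B$ and is proper in $gDg^{-1}$, so it fixes a Lagrangian subspace of $gV_0$. The $S$-translates of these subspaces add up to an $S$-invariant Lagrangian subspace of $V$.

(ii) Extend scalars to $\F_{64}$, over which the action of $N$ is diagonalizable. Let $\rho:N\to\F_{64}^\times$ be a homomorphism which is faithful on $B$ and has kernel $\vd^\perp$ on $A$. Then $t$ carries $\rho$ to $\rho^{-1}$. Write $m_L(\rho)$ for the multiplicity of $\rho$ in an $N$-module $L$. If $L$ were a $T$-invariant Lagrangian subspace, then $V/L$ would be dual to $L$, and
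$$m_V(\rho)=m_L(\rho)+m_L(\rho^{-1})=2m_L(\rho).$$
So it suffices to show that $m_V(\rho)$ is odd.

The weights of $C$ on $V_0$ are the $\gamma^{\pm2^i}$, $0\le i\le5$. As $2$ has order $6$ modulo $21$ and $-1$ is not a power of $2$ modulo $21$, these are the twelve faithful characters of $C$, each occurring once. By Mackey's formula, $V_N$ is the sum, over $y\langle t\rangle\in Y/\langle t\rangle$, of the modules induced to $N$ from the $(B\times\langle y\va\rangle)$-modules $yV_0$. Hence $m_V(\rho)$ is the cardinality of
$$\{\,y\langle t\rangle\in Y/\langle t\rangle : \vd\cdot y\va\ne0\,\}.$$
Left multiplication by $t$ preserves this set, because $t\vd=-\vd$. The cosets fixed by $t$ are the four contained in $C_Y(t)$, and by (\ref{e2}) exactly one of them lies in the set. Thus $m_V(\rho)$ is odd.\qed

\step{The group $E$} Let $W_0$ be the space of functions $\varphi:\F_{64}\to\Q$. Let $E_0\le\operatorname{GL}(W_0)$ be generated by the operators
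$$(P_v\varphi)(s)=\varphi(s+v),\qquad (Q_f\varphi)(s)=(-1)^{\Tr(fs)}\varphi(s)\qquad(v,f\in\F_{64}).$$
This is an absolutely irreducible extraspecial group of order $2^{13}$. The map $\pm P_vQ_f\mapsto(v,f)$ identifies $E_0/\langle-1\rangle$, with its commutator form, with $V_0$. The formulas
$$(c\varphi)(s)=\varphi(\gamma(c)^{-1}s),\qquad (t\varphi)(s)=\frac18\sum_{r\in\F_{64}}(-1)^{\Tr(rs)}\varphi(r)$$
give $t^2=1$ and $tc=c^{-1}t$, so they define a representation of $D$ on $W_0$. Moreover $cP_vc^{-1}=P_{\gamma(c)v}$, $cQ_fc^{-1}=Q_{\gamma(c)^{-1}f}$ and $tP_vt=Q_v$. So $D$ normalizes $E_0$ and acts on $V_0$ as prescribed above.

Let $W$ be the $\Q X$-module tensor induced from $W_0$ (\cite{CR}, \S13A). The copies of $E_0$ acting on the $[X:D]$ tensor factors generate their central product $E$. This is an absolutely irreducible extraspecial group normalized by $X$, and $E/\langle-1\rangle\cong V$ as symplectic $X$-modules. Consequently $W$ affords a rational valued character $\omega$ of $E\rtimes X$, of degree $|V|^{1/2}$, which extends the unique nonlinear irreducible character of $E$.

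A nonidentity element of $B$ has trace $1$ on $W_0$, since it fixes just one point of $\F_{64}$. The element $b$ acts on each tensor factor as such an element, so
\begin{equation}\label{e3}\omega(b)=1.\end{equation}

\step{The group $G$} Let $Z=\langle z\rangle$ have order $2$. Form $\wt Y=(\Sigma\times Z)\rtimes\langle x\rangle$, where $x$ centralizes $z$ and the even elements of $\Sigma$, while
\begin{equation}\label{e4} xsx=sz\qquad\text{for odd }s\in\Sigma.\end{equation}
Then $\wt Y/Z=Y$. Put $\wt X=N\rtimes\wt Y$, and for $S\le X$ denote its preimage in $\wt X$ by $\wt S$. Finally, let $\wt X$ act on $E$ through $X$, and let $G$ be the quotient of $E\rtimes\wt X$ in which $-1\in E$ is identified with $z$. Thus
$$G=E\wt X,\qquad E\cap\wt X=Z,\qquad G/Z=V\rtimes X,$$
and $|G|=2\cdot2^{12\cdot5832}\cdot|X|=2^{69989}\cdot3^7\cdot7$. For a subspace $L$ of $V$, we write $\wt L$ for its preimage in $E$.

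Call a character $\beta$ of $\wt S$ a \textit{spin character} if $\beta(z)=-\beta(1)$. For such $\beta$, the product $\omega\beta$, formed in $E\rtimes\wt S$, is a character of the subgroup $E\wt S$ of $G$. By Gallagher's theorem, $\beta\mapsto\omega\beta$ is a bijection from the irreducible spin characters of $\wt S$ onto the irreducible characters of $E\wt S$ whose kernel does not contain $Z$. In particular, $\omega\beta$ is real if and only if $\beta$ is real.

\begin{lemma}\label{l3}
Let $B\le S\le X$, let $L$ be an $S$-invariant Lagrangian subspace of $V$, and let $H=\wt L\wt S\le G$. There is a character $\mu:\wt L\rtimes S\to\{\pm1\}$ such that the linear characters of $H$ which are nontrivial on $Z$ are precisely the products $\mu\nu$, with $\nu$ a linear spin character of $\wt S$. Furthermore, whenever $S\le S'\le X$,
$$(\mu\nu)^{E\wt{S'}}=\omega\,\nu^{\wt{S'}}.$$
\end{lemma}
\noindent{\bf Proof.} The group $\wt L$ is abelian and $C_V(B)=0$, so coprime action gives $\wt L=Z\times L_1$ with $L_1=[\wt L,B]$. The subgroup $L_1$ is normalized by $S$. Since $\omega$ vanishes on $E\setminus Z$ and $|L_1|=\omega(1)$, the fixed space of $L_1$ on $W$ is a line over $\Q$. Let $\mu$ be the character of $\wt L\rtimes S$ which it affords. By Frobenius reciprocity and a comparison of degrees, $\mu$ induces $\omega$ on $E\rtimes S$.

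Every linear character of $H$ is trivial on $L_1$, and $H/L_1\cong\wt S$. This gives the first assertion. Also $(\mu\nu)^{E\wt S}=\omega\nu$, and inducing further gives the second.\qed

\section{Monomiality of the group}
\begin{prop}\label{p1} The group $G$ is monomial.\end{prop}

\noindent The main work lies in the following lemma.

\begin{lemma}\label{l4}
Every irreducible spin character $\beta$ of $\wt X$ is induced from a linear character of some $\wt S$, where $B\le S\le X$ and $S$ contains no conjugate of $D$.
\end{lemma}
\noindent{\bf Proof.} Let $\theta\in\I(N)$ lie under $\beta$ and let $I$ be its stabilizer in $Y$. Extend $\theta$ to $N\rtimes\wt I$ by making it trivial on $\wt I$. Then $\beta=(\theta\eta)^{\wt X}$ for an irreducible spin character $\eta$ of $\wt I$.

The normal four-subgroup of $\Sigma$ is normal in $\wt Y$, and the quotient is supersolvable, being an extension of a group of order $3$ by a $2$-group. So all subgroups of $\wt Y$ are monomial. Thus $\eta$ is induced from a linear character of $\wt{I_1}$ for some $I_1\le I$, and then $\beta$ is induced from a linear character of $N\wt{I_1}$. If $I_1$ contains no $Y$-conjugate of $t$, we may take $S=NI_1$.

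We may therefore replace $\theta$ by a conjugate and assume that $t\in I$. Then $\theta$ is trivial on $B$, and its restriction to $A$ is $\theta_\vv$ with $\vv=i\vw+j\,x\vw$ for some $i,j\in\F_3$.

\step{Case 1} $j=\pm i$.

\medskip\noindent If $j=i$, put $y=x$. If $j=-i\ne0$, put $y=kx$; in this situation $I\le\langle t,k,x\rangle$, because $\langle t,k\rangle$ is the stabilizer in $\Sigma$ of the line through $\vw$. In both situations $y\in I$, and (\ref{e4}) shows that $ygy^{-1}=gz$ in $\wt Y$ whenever $g\in\wt I$ has odd image in $Y$. Hence $\eta$ vanishes on all such $g$, and so it is induced from the subgroup of index $2$ consisting of the elements with even image. We can therefore choose $I_1$ to consist of even elements, and we are done.

\step{Case 2} Exactly one of $i,j$ is zero.

\medskip\noindent Conjugating by $\langle k,x\rangle$, assume that $\vv=\vw$. Then $I=\langle t\rangle$, and $\beta=\kappa^{\wt X}$ for a linear character $\kappa$ of $\wt T$ extending $\theta$. In particular $\beta(1)=24$. Let
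$$A_0=\vn^\perp,\qquad S=(B\times A_0)\rtimes\langle u,t\rangle .$$
By (\ref{e1}), the restriction of $\theta$ to $B\times A_0$ is invariant under $\langle u,t\rangle$. Hence $\wt S$ has a linear character $\nu$ with $\nu(u)=1$ which agrees with $\kappa$ on $\wt S\cap\wt T=(B\times A_0)\langle t,z\rangle$. By Mackey's formula $\beta$ is a constituent of $\nu^{\wt X}$. Since $[X:S]=24$, we get $\nu^{\wt X}=\beta$.

Suppose that $gDg^{-1}\le S$, and let $y$ be the image of $g$ in $Y$. Then $yty^{-1}$ is an involution of $\langle u,t\rangle$. Multiplying $g$ on the left by a power of $u$, we may assume that $y\in C_Y(t)$. Now $y\va\in S\cap A=\vn^\perp$, contrary to (\ref{e2}). This proves the lemma.\qed

\medskip\noindent{\bf Proof of Proposition \ref{p1}.} An irreducible character of $G$ whose kernel does not contain $Z$ has the form $\omega\beta$. Write $\beta=\nu^{\wt X}$, with $\nu$ a linear character of $\wt S$ as in Lemma \ref{l4}. By Lemma \ref{l2}(i), $S$ fixes a Lagrangian subspace of $V$. Lemma \ref{l3} then gives $\omega\beta=(\mu\nu)^G$.

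It remains to treat $G/Z=V\rtimes X$. An irreducible character of this group is induced from some $V\rtimes S$, with $S\le X$, by the product of a linear character and an irreducible character of $S$. So it is enough to show that every subgroup $S$ of $X$ is monomial.

Let $\theta\in\I(S\cap N)$ have inertia group $J$ in $S$. The group $J/(S\cap N)$ embeds in $Y\cong S_4\times C_2$. Its Sylow $3$-subgroups are cyclic, and its Sylow $2$-subgroups have order prime to $|S\cap N|$. So $\theta$ extends to a linear character of $J$ (\cite{IM}, Corollaries 8.16, 11.22 and 11.31). Also $J/(S\cap N)$ is abelian-by-supersolvable, hence monomial. By Gallagher's theorem and the Clifford correspondence, all irreducible characters of $S$ over $\theta$ are monomial.\qed

\section{A character with no generalized strong Shoda pair}
Let $\kappa$ be the linear spin character of $\wt T$ which equals $\theta_\vw$ on $A$ and is trivial on $B\langle t\rangle$. From now on put
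$$\beta=\kappa^{\wt X},\qquad \chi=\omega\beta\in\I(G).$$
The values of $\kappa$ are sixth roots of unity. The element $k$ normalizes $\wt T$ and, by (\ref{e1}), carries $\kappa$ to $\overline\kappa$. So $\beta$ and $\chi$ are rational valued.

\begin{prop}\label{p2} The character $\chi$ is not generalized strongly monomial.\end{prop}

\noindent{\bf Proof.} Let $\lambda$ be any linear character of a subgroup $H$ with $\lambda^G=\chi$. Then $Z\le H$ and $\lambda(z)=-1$. We must show that $\lambda$ has no strong inductive chain, and we are free to replace $(H,\lambda)$ by a conjugate. As $\chi(1)=24|V|^{1/2}$ is prime to $7$, we may assume that $B\le H$.

Since $C_V(B)=0$, we have $N_G(B)=\wt X$. As $EB\unlhd G$, the Frattini argument yields
\begin{equation}\label{e5}
J=(J\cap E)(J\cap\wt X)\qquad\text{whenever }B\le J\le G .
\end{equation}
In particular $H=\wt L\wt S$, where $B\le S\le X$ and $L$ is an $S$-invariant subspace of $V$.

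\step{Step 1} $L$ is Lagrangian and $[X:S]=24$.

\medskip\noindent As $\lambda(z)=-1$, the element $z$ is not a commutator in $H$. So $L$ is isotropic and $[V:L]\ge|V|^{1/2}$.

Next, $B\le\ker\beta$, so $\chi(b)=24$ by (\ref{e3}). On the other hand, $\lambda^G(b)$ is a sum of roots of unity indexed by the cosets $gH$ with $g^{-1}Bg\le H$. By Sylow's theorem in $H$, these are the cosets meeting $N_G(B)=\wt X$, and there are $[X:S]$ of them. Hence $[X:S]\ge24$. Since $[V:L][X:S]=[G:H]=24|V|^{1/2}$, both inequalities are equalities.

\medskip By Lemma \ref{l3} we can now write $\lambda=\mu\nu$, where $\nu$ is a linear character of $\wt S$ and $\nu^{\wt X}=\beta$.

\step{Step 2} After conjugation in $\wt X$, the image of $S$ in $Y$ is $\langle u,t\rangle$, the index $[A:S\cap A]$ is $3$, and $\nu$ agrees on $S\cap A$ with $\theta_\vw$ or with $\theta_{-\vw}$.

\medskip\noindent The constituents of $\beta_A$ are the conjugates of $\theta_\vw$, so we may assume that $\nu$ and $\theta_\vw$ agree on $S\cap A$. If $A\le S$, then $S$ fixes $\theta_\vw$. This gives $S\le T$, and so $S=T$ by step 1. But $S$ fixes $L$, which contradicts Lemma \ref{l2}(ii).

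Since $[A:S\cap A]=[SA:S]$ divides $24$, it must equal $3$. The image $\overline S$ of $S$ in $Y$ therefore has order $6$. The irreducible character $\nu^{\wt SA}$ restricts to $A$ as the sum of the three extensions of $\nu_{S\cap A}$, so $\overline S$ permutes them transitively. The stabilizer of $\theta_\vw$ in $\overline S$ thus has order $2$, whence $t\in\overline S$. The only subgroups of order $3$ in $Y$ normalized by $t$ are $\langle u\rangle$ and $k\langle u\rangle k$. Conjugating by $k$ if necessary, we obtain the assertion.

\step{Step 3} Let $R=N\langle u,t,x\rangle\le X$. If $S\le S'\le X$, then $\nu^{\wt{S'}}$ is real if and only if $S'\nleq R$.

\medskip\noindent By (\ref{e1}), the $R$-orbit of $\vw$ is $\{\vw+j\vn,\ x(\vw+j\vn): j\in\F_3\}$, which does not contain $-\vw$. The irreducible character $\nu^{\wt R}$ therefore lies over exactly one of the complex conjugate characters $\theta_\vw$ and $\theta_{-\vw}$. So it is not real, and neither is any character inducing it. This settles the case $S'\le R$.

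Suppose that $S'\nleq R$. As $\langle u,t\rangle$ is maximal in $\Sigma$, the image of $S'$ in $Y$ projects onto $\Sigma$, and hence contains $[\Sigma,\Sigma]\cong A_4$. This group acts irreducibly on $\F_3^3$, so it fixes no hyperplane of $A$. By step 2, it follows that $A\le S'$, and therefore $T\langle k\rangle\le S'$.

Now $\nu^{\wt{S'}}$ lies over $\theta_\vw$ and induces $\beta$. By the uniqueness of the Clifford correspondent it equals $\kappa^{\wt{S'}}$. This character is real, because $k\in\wt{S'}$ carries $\kappa$ to $\overline\kappa$.

\step{Step 4} If $H\le J\le G$ and $J\nleq E\wt R$, then $\lambda^J$ is real.

\medskip\noindent By (\ref{e5}), $J=\wt{L'}\wt{S'}$ with $L\le L'$ and $S\le S'\nleq R$. By Lemma \ref{l3} and step 3, $\lambda^{EJ}=\omega\,\nu^{\wt{S'}}$ is real.

Let $U$ be the preimage in $E$ of $(L')^\perp$. Then $U\le\wt L$, the subgroup $U$ is normal in $EJ$, and $C_E(U)=\wt{L'}$. We have $U=Z\times[U,B]$, and $\lambda_U$ is faithful on the first factor and trivial on the second. So $\lambda_U$ is real and $\wt{S'}$-invariant, and its stabilizer in $E$ is $C_E(U)$. Its inertia group in $EJ$ is therefore $J$. Both $\lambda^J$ and its complex conjugate lie over $\lambda_U$ and induce $\lambda^{EJ}$. By the Clifford correspondence they are equal.

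\step{Step 5} There is no strong inductive chain for $\lambda$.

\medskip\noindent Suppose that $H=H_0\le\cdots\le H_\ell=G$ is one. Since $H\le E\wt R<G$, there is an $i$ with $H_i\le E\wt R$ and $H_{i+1}\nleq E\wt R$. Put $\psi=\lambda^{H_i}$. By step 4 and Lemma \ref{l1}, some $g\in N_G(H_i)$ satisfies $\psi^g=\overline\psi$.

The image of $H_i$ in $G/EN=Y$ lies between $\langle u,t\rangle$ and $N_Y(\langle u\rangle)$, so $\langle u\rangle$ is its unique Sylow $3$-subgroup. The image of $g$ must then normalize $\langle u\rangle$, which means that $g\in E\wt R$. Hence $\psi$ and $\overline\psi$ induce the same character of $E\wt R$, that is, $\lambda^{E\wt R}=\omega\,\nu^{\wt R}$ is real. This contradicts step 3, and completes the proof of the proposition and of Theorem \ref{t1}.\qed

\medskip
Recall that a \textit{compound Clifford correspondent} of a character is obtained by passing repeatedly to Clifford correspondents with respect to arbitrary normal subgroups. In a solvable group, a character with a generalized strongly monomial compound Clifford correspondent is itself generalized strongly monomial (\cite{BK}, Proposition 2). Hence we obtain the following.

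\begin{cor}
There is a monomial group with an irreducible character none of whose compound Clifford correspondents is linear.
\end{cor}

\section{Rational group algebras of arbitrary monomial groups}
By Theorem \ref{t1}, the descriptions of $\Q G$ in \cite{BK2,BG} do not reach all monomial groups. We now give one that does. It comes from the standard double coset basis of the Hecke algebra of an induced character (\cite{CR}, \S11D). The case where $H$ is normal goes back to Yamada \cite{Yamada}, and that of strong Shoda pairs to \cite{OdRS}.

In this section $G$ is any finite group, $(H,K)$ is a Shoda pair of $G$, and $\lambda$ is a linear character of $H$ with kernel $K$. Put $\chi=\lambda^G$, $m=[H:K]$ and $F=\Q(\zeta_m)$. We identify $r\in(\Z/m\Z)^\times$ with the automorphism $\sigma_r:\zeta_m\mapsto\zeta_m^r$ of $F$. Let $\Gamma=\Gamma(H,K)$ be the set of those $r$ for which some $g_r\in G$ satisfies
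\begin{equation}\label{e6}
g_rhg_r^{-1}h^{-r}\in K\qquad\text{for all }h\in H\cap g_r^{-1}Hg_r .
\end{equation}
Fix such elements $g_r$, with $g_1=1$. For $r,s\in\Gamma$, put
\begin{equation}\label{e7}
\tau(r,s)=\frac1{|H|}\sum_h\lambda\big(h_1\,h^{-r}\,h_2^{\,rs}\big).
\end{equation}
Here $h$ runs over the elements of $H$ with $g_rhg_s\in Hg_{rs}H$, and for each of them one factorization $g_rhg_s=h_1g_{rs}h_2$ with $h_1,h_2\in H$ is chosen. The proof below shows that this is well defined.

\begin{theorem}\label{t2}
The set $\Gamma$ is the group $\operatorname{Gal}(F/\Q(\chi))$, the map $\tau$ is a factor set, and
$$M_{|\Gamma|}\big(\Q Ge_\Q(\chi)\big)\cong M_{[G:H]}\big((F/\Q(\chi),\tau)\big).$$
Thus $\Q Ge_\Q(\chi)$ is the central simple algebra of degree $[G:H]$ in the Brauer class of the crossed product $(F/\Q(\chi),\tau)$.
\end{theorem}
\noindent{\bf Proof.} For $j\in(\Z/m\Z)^\times$, let $\varepsilon_j=|H|^{-1}\sum_{h\in H}\lambda(h)^{-j}h$. The module $\mathbb{C}G\varepsilon_j$ affords $\sigma_j\circ\chi$, so $\varepsilon_j$ is a primitive idempotent of $\mathbb{C}G$. Hence $\varepsilon_j\mathbb{C}G\varepsilon_{jr}$ has dimension $1$ if $\sigma_r$ fixes $\chi$, and is zero otherwise.

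For $g\in G$ and $h\in H\cap g^{-1}Hg$ we have
$$\lambda(h)^r\,\varepsilon_1g\varepsilon_r=\varepsilon_1gh\varepsilon_r=\lambda(ghg^{-1})\,\varepsilon_1g\varepsilon_r.$$
So $\varepsilon_1g\varepsilon_r=0$ unless $g$ satisfies (\ref{e6}). If it does, then the coefficient of $g$ in $\varepsilon_1g\varepsilon_r$ is $|H\cap g^{-1}Hg|/|H|^2\ne0$. It follows that $\Gamma=\operatorname{Gal}(F/\Q(\chi))$. Since $\varepsilon_1g\varepsilon_r$ is supported on $HgH$, it also follows that, for $r\in\Gamma$, we have $\varepsilon_1g\varepsilon_r\ne0$ exactly when $g\in Hg_rH$.

Let $\varepsilon=\sum_j\varepsilon_j=e_\Q(\lambda)$. Identify $\alpha\in F$ with $\sum_j\sigma_j(\alpha)\varepsilon_j\in\Q H\varepsilon$, and set
$$y_r=\sum_j\varepsilon_j\,g_r\,\varepsilon_{jr}\qquad(r\in\Gamma).$$
This is the sum of the Galois conjugates of $\varepsilon_1g_r\varepsilon_r\in FG$, so $y_r\in\varepsilon\Q G\varepsilon$. Clearly $y_r\alpha=\sigma_r(\alpha)y_r$. The elements $\varepsilon_1y_r$ are nonzero and lie in the independent spaces $\varepsilon_1\mathbb{C}G\varepsilon_r$, so the $y_r$ are linearly independent over $F$. They form a basis, since $\dim_\Q\varepsilon\Q G\varepsilon=\phi(m)|\Gamma|$ by the first paragraph. Finally,
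$$(\varepsilon_1g_r\varepsilon_r)(\varepsilon_rg_s\varepsilon_{rs})=\frac1{|H|}\sum_{h\in H}\lambda(h)^{-r}\,\varepsilon_1g_rhg_s\varepsilon_{rs}=\tau(r,s)\,\varepsilon_1g_{rs}\varepsilon_{rs},$$
whichever factorizations are used in (\ref{e7}). Both factors on the left are nonzero and $\varepsilon_r$ is a rank one idempotent of a matrix algebra, so $\tau(r,s)\ne0$. Summing the Galois conjugates of this identity gives $y_ry_s=\tau(r,s)y_{rs}$. Therefore $\varepsilon\Q G\varepsilon=(F/\Q(\chi),\tau)$.

As $\varepsilon$ is a nonzero idempotent of the simple algebra $\Q Ge_\Q(\chi)$, that algebra is Brauer equivalent to $\varepsilon\Q G\varepsilon$. Their degrees are $[G:H]$ and $|\Gamma|$ respectively, and the theorem follows.\qed

\begin{remark}
If $|\Gamma|$ divides $[G:H]$, then $\Q Ge_\Q(\chi)$ is a matrix ring of size $[G:H]/|\Gamma|$ over $(F/\Q(\chi),\tau)$. This divisibility can fail: for $G=A_5$, $H=A_4$ and $|K|=4$, one has $|\Gamma|=2$.
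\end{remark}

\noindent The formula in the next corollary was obtained in \cite{BK3}, in terms of strong inductive chains, for generalized strongly monomial groups.

\begin{cor}
Let $G$ be a monomial group, and let $\mathcal S$ contain one Shoda pair for each primitive central idempotent of $\Q G$. Then the simple components of $\Q G$ are the algebras given by Theorem \ref{t2} for $(H,K)\in\mathcal S$, and the group of central units of $\Z G$ has rank
$$\sum_{(H,K)\in\mathcal S}\left(\frac{\phi([H:K])}{|\langle\Gamma(H,K),-1\rangle|}-1\right).$$
\end{cor}
\noindent{\bf Proof.} The first assertion is immediate. The center of $\Z G$ is an order in the product of the fields $\Q(\zeta_{[H:K]})^{\Gamma(H,K)}$, and each fraction above is the number of infinite places of the corresponding field. Now apply Dirichlet's unit theorem.\qed

\section{Questions}
The prime $2$ enters Lemma \ref{l2} in an essential way. The module $V_0$ is hyperbolic for every cyclic subgroup of $D$, but not for $D$. By a theorem of Loukaki \cite{Lhyp}, this cannot happen for a group of odd order acting over a finite field of odd characteristic. So our construction leaves the following question of Bakshi and Kaur open.
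\begin{quote}Question 1 (\cite{BK}, Question 3): Do monomial groups and generalized strongly monomial groups coincide among groups of odd order?\end{quote}
They do coincide among groups of odd order $p^aq^b$ \cite{BK}, whereas the order of our example has three prime divisors. This suggests a second question.
\begin{quote}Question 2: Is every monomial group of order $2^ap^b$ generalized strongly monomial?\end{quote}

\begin{thebibliography}{99}
\bibitem{BG} G. K. Bakshi and J. Garg, \emph{A computational approach to Brauer Witt theorem using Shoda pair theory}, arXiv:2206.11483.
\bibitem{BGO} G. K. Bakshi, J. Garg and G. Olteanu, \emph{Rational group algebras of generalized strongly monomial groups: primitive idempotents and units}, Math. Comp. (2024); arXiv:2401.07101.
\bibitem{BK2} G. K. Bakshi and G. Kaur, \emph{A generalization of strongly monomial groups}, J. Algebra \textbf{520} (2019), 419--439.
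\bibitem{BK} G. K. Bakshi and G. Kaur, \emph{Connecting monomiality questions with the structure of rational group algebras}, J. Pure Appl. Algebra \textbf{226} (2022); numbering as in arXiv:2010.14203.
\bibitem{BK3} G. K. Bakshi and G. Kaur, \emph{Central units of integral group rings of monomial groups}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2109.09984.
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. I}, Wiley, New York, 1981.
\bibitem{Dade} E. C. Dade, \emph{Normal subgroups of $M$-groups need not be $M$-groups}, Math. Z. \textbf{133} (1973), 313--317.
\bibitem{Dornhoff} L. Dornhoff, \emph{$M$-groups and $2$-groups}, Math. Z. \textbf{100} (1967), 226--256.
\bibitem{Fukushima} H. Fukushima, \emph{Hall subgroups of $M$-groups need not be $M$-groups}, Proc. Amer. Math. Soc. \textbf{133} (2005), 671--675.
\bibitem{HH} Z. Huang and Z. Hua, \emph{Supermonomiality of odd-order $M$-groups}, arXiv:2612.24539.
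\bibitem{IM} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.
\bibitem{ML} M. Loukaki, \emph{Normal subgroups of odd-order monomial $p^aq^b$ groups}, Ph.D. thesis, University of Illinois, 2001; arXiv:math/0412386.
\bibitem{Lhyp} M. Loukaki, \emph{Hyperbolic modules and cyclic subgroups}, J. Algebra \textbf{266} (2003), 34--50.
\bibitem{OdRS} A. Olivieri, \'A. del R\'{\i}o and J. J. Sim\'on, \emph{On monomial characters and central idempotents of rational group algebras}, Comm. Algebra \textbf{32} (2004), 1531--1550.
\bibitem{vdW} R. W. van der Waall, \emph{On the embedding of minimal non-$M$-groups}, Indag. Math. \textbf{36} (1974), 157--167.
\bibitem{Yamada} T. Yamada, \emph{On the Schur index of a monomial representation}, Proc. Japan Acad. \textbf{45} (1969).
\end{thebibliography}
\end{document}
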